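\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Bernstein theorems for branched graphs]{Bernstein theorems for branched minimal graphs:\\ elliptic integrands and dimension eight}
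\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiesmayr proved that an entire two-valued $C^{1,\alpha}$ minimal graph in $\R^4$ is a union of two hyperplanes. We extend this in two directions, each time up to the optimal dimension. In $\R^4$ we prove the theorem for every parametric elliptic integrand and any number of sheets. For the area functional and two sheets we prove it in all dimensions up to $\R^8$, provided $\alpha>1/2$. We also obtain a Liouville theorem for multi-valued graphs of linear growth, for all integrands and in all dimensions. The arguments rest on the construction of a blowdown on which the vertical component of the normal takes only finitely many values. This construction does not use a monotonicity formula.
\end{abstract}

\maketitle

\section*{Introduction}

An entire solution of the minimal surface equation on $\R^n$ is affine when $n\le 7$. This is the outcome of work by Bernstein, Fleming, De Giorgi, Almgren and Simons \cite{Simons}, and Bombieri--De Giorgi--Giusti \cite{BDG} found counterexamples for $n\ge 8$. The same question can be asked of graphs $G$ that are critical for a parametric elliptic functional $\int_G\Phi(\nu)$, where $\nu$ is the unit normal. In this generality the critical dimension is lower. Jenkins \cite{Jenkins} proved flatness for $n=2$ and Simon \cite{Simon77} for $n=3$, whereas Mooney--Yang \cite{MY} constructed a counterexample with $n=4$.

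We study these questions for multi-valued graphs, whose sheets may cross and branch. Such graphs are not minimising, and they need not be of class $C^2$. Simon--Wickramasekera \cite{SW07} built two-valued minimal graphs modelled on $\operatorname{Re}(x_1+\mathrm{i}x_2)^{k/2}$ for odd $k\ge3$, and later showed \cite{SW16} that $C^{1,1/2}$ is the optimal regularity. Following a result of Rosales for $n=2$, Hiesmayr \cite{Hie} proved that every $u\in C^{1,\alpha}(\R^3;\calA_2)$ with minimal graph is affine. He drew the same conclusion in all dimensions when $u$ grows at most linearly. For more than two sheets, Luchese \cite{Luc} and Stanbury \cite{Sta} have Bernstein theorems in any codimension under the assumption of small slope.

Our first theorem contains the main results of both \cite{Hie} and the three-dimensional theorem of \cite{Simon77}. The definitions are given in Section~\ref{sec:graphs}. A $Q$-valued function is called affine if it is a $Q$-tuple of affine functions.

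\begin{mainthm}\label{thm:1}
Let $n\le3$, $Q\ge1$ and $\alpha\in(0,1)$, and let $\Phi$ be an elliptic integrand on $\R^{n+1}$. If $u\in C^{1,\alpha}(\R^n;\calA_Q)$ is $\Phi$-minimal, then $u$ is affine.
\end{mainthm}

By \cite{MY} this fails for $n=4$, already with $Q=1$. For the area functional we reach the full range of the classical theorem, under a restriction on the H\"older exponent.

\begin{mainthm}\label{thm:2}
Let $n\le7$, and let $u\in C^{1,\alpha}(\R^n;\calA_2)$ have a minimal graph $G$. Suppose that $\alpha>1/2$, or more generally that $\alpha\in(0,1)$ and
\begin{equation}\tag{$*$}\label{eq:star}
|\nu(X)-\nu(X_0)|=o(|X-X_0|^{1/2})\quad\text{as }X\to X_0
\end{equation}
at every branch point $X_0$ of $G$. Then $u$ is affine.
\end{mainthm}

The union of a hyperplane with the graph of \cite{BDG} shows that this fails for $n\ge8$. No bound is assumed on the growth of $u$, on its H\"older constants at infinity, or on the size of its branch set.

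The statement one would most like is Theorem~\ref{thm:2} without \eqref{eq:star}, and we do not prove it. By \cite{SW16}, \eqref{eq:star} always holds with $O$ in place of $o$, but it is a real restriction. It allows the branch points above with $k\ge5$ and excludes those with $k=3$. Near the latter the curvature is unbounded and Simons' inequality does not extend across the branch set. Stability alone cannot make up for this, since Wang--Zhang \cite{WZ} have found a non-flat stable branched cone in $\R^4$.

Our method also extends the Liouville theorem of \cite{Hie}.

\begin{mainthm}\label{thm:3}
Let $n,Q\ge1$ and $\alpha\in(0,1)$, and let $\Phi$ be an elliptic integrand. If $u\in C^{1,\alpha}(\R^n;\calA_Q)$ is $\Phi$-minimal and $|u(x)|\le C(1+|x|)$, then $u$ is affine.
\end{mainthm}

The proof in \cite{Hie} classifies blowdown cones, using the monotonicity formula, a sheeting theorem at multiplicity two and the fine structure of the branch set. None of these is at our disposal in Theorem~\ref{thm:1}. We work instead with the vertical component $\phi$ of the normal, which is a positive supersolution. By blowing down finitely many times we reach a limit on which $\phi$ has finitely many values. When $n=3$ this limit has only finitely many normals. The main difficulty is to pass this information back to $G$, because the normals may be numerous and in any position. We do so with a barrier that is singular at the horizontal normals. It is not a subsolution, but its error is absorbed by the remainder term in the stability inequality.

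Several ideas are borrowed. De Giorgi iteration on a function of the normal is the method of Bellettini \cite{Bel}, developed further in \cite{MX,WZ}. Counting the pieces on which a bounded subsolution concentrates is in the spirit of Li--Wang \cite{LW}. Null Lagrangians are used for multi-valued graphs in \cite{Sta}. Theorem~\ref{thm:2} combines an integral form of Simons' argument \cite{Simons} with the estimates of Schoen--Simon--Yau \cite{SSY}, the iteration of Hong--Li--Wang \cite{HLW}, and the description of the branch set in \cite{SW16,KW}. The compactness theorems of \cite{HLW,MX} themselves do not apply, as they require a singular set of zero $\calH^{n-2}$-measure.

\subsection*{Overview}
In Section~\ref{sec:graphs} we establish the linearised equation across the branch set and derive the basic estimates. Section~\ref{sec:blowdown} constructs the blowdown. Theorems~\ref{thm:1} and~\ref{thm:3} are proved in Section~\ref{sec:gradient}, and Theorem~\ref{thm:2} in Section~\ref{sec:eight}.

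\section{Multi-valued graphs}\label{sec:graphs}

\subsection{Definitions}
We write $X=(x,z)\in\R^n\times\R$ and $e=e_{n+1}$. Balls in $\R^n$ and in $\R^{n+1}$ are denoted $D_r$ and $B_r$ respectively. An \emph{elliptic integrand} is a positively one-homogeneous function $\Phi$, positive and locally $C^{2,1}$ on $\R^{n+1}\setminus\{0\}$, such that $S(\nu)=D^2\Phi(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\in\Sp^n$. It need not be even. We set $F(p)=\Phi(-p,1)$.

Let $\calA_Q$ be the space of unordered $Q$-tuples of real numbers. We refer to \cite{DS11} for Sobolev spaces of multi-valued maps and their chain rule. A function $u=\sum_i\cur{u_i}:\Omega\to\calA_Q$ is of class $C^{1,\alpha}$ if at each $x$ it agrees to first order with a $Q$-tuple of affine functions $u_i(x)+\ip{p_i(x)}{\cdot-x}$, and the \emph{jet}
\[
U=\textstyle\sum_i\cur{U_i},\qquad U_i=(u_i,p_i),
\]
is locally $\alpha$-H\"older continuous. We call $u$ \emph{$\Phi$-minimal} if
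\begin{equation}\label{eq:stat}
\int_\Omega\sum_i\ip{DF(p_i)}{D[\zeta(x,u_i)]}\,dx=0\qquad\text{for all }\zeta\in C^1_c(\Omega\times\R).
\end{equation}
When $\Phi=|\cdot|$ this is the vanishing of the first variation of area under vertical vector fields. It therefore holds for the minimal graphs of \cite{Hie}.

Along a segment with direction $\tau$, choose a continuous selection $(u_i,p_i)$ of $U$. The $u_i$ are Lipschitz, and at almost every point $u_i=u_j$ implies $u_i'=u_j'$. Comparison with the first-order expansion then gives $u_i'=\ip{p_i}{\tau}$. This has two consequences. If we split $U$ near $x_0$ according to the distinct points of $U(x_0)$, then each piece is again the jet of a $C^{1,\alpha}$ function. And an entire $u$ is affine as soon as the $p_i$ take only finitely many values.

\subsection{Second derivatives}
The following lemma needs no information on the size of the branch set.

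\begin{lem}\label{lem:reg}
Let $u\in C^{1,\alpha}(\Omega;\calA_Q)$ be $\Phi$-minimal, and put $a_i=D^2F(p_i)$.
\begin{enumerate}
\item[(i)] $U\in W^{1,2}_{\rm loc}$, and almost everywhere $Dp_i$ is symmetric with $\tr(a_iDp_i)=0$.
\item[(ii)] Let $\psi_i=h(x,U_i,g)$, where $h$ is $C^1$ and $g$ is a single-valued map in $C^0\cap W^{1,2}_{\rm loc}$. If the $\psi_i$ vanish outside a compact set, then
\begin{equation}\label{eq:lin}
\int\sum_i\ip{a_iDp_i^l}{D\psi_i}=0\qquad(l=1,\dots,n).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We first show that (i) implies (ii). With $\xi_i=DF(p_i)$ we have $\dv\xi_i=0$ almost everywhere, so the integrand in \eqref{eq:lin} equals
\[
\textstyle\sum_{i,j}(D_l\xi_i^jD_j\psi_i-D_j\xi_i^jD_l\psi_i).
\]
For each $j$ this is a Jacobian minor of the $Q$-valued $W^{1,2}$ map $\sum_i\cur{(\xi_i^j,\psi_i)}$, and such minors can be integrated by parts. For Lipschitz maps this is the statement that the graph current has no boundary \cite[Thm.~2.1]{DS15}. It extends to $W^{1,2}$ because such a map agrees with a $C\lambda$-Lipschitz one outside a set of measure $o(\lambda^{-2})$ \cite[Prop.~2.5]{DS11}. Thus \eqref{eq:lin} holds.

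We prove (i) near a point $x_0$ by induction on $Q$. The case $Q=1$ is classical.

\emph{Case 1: $U(x_0)$ has at least two distinct points.} It suffices to show that each piece $u'$ of the splitting is $\Phi$-minimal. Let $Z$ be the set where a value of $u'$ equals a value of another piece. The ordered values of the pieces are Lipschitz. Two pieces with the same value at $x_0$ have different gradients there, so the differences of their ordered values are strictly monotone in a fixed direction. Hence near $x_0$ the set $Z$ lies in finitely many Lipschitz hypersurfaces.

Summing only over the sheets of $u'$, define the continuous functions
\[
\textstyle Y=\sum\zeta(x,u_i)DF(p_i),\qquad g=\sum\ip{DF(p_i)}{D[\zeta(x,u_i)]}.
\]
By \eqref{eq:stat}, $\dv Y=g$ away from $Z$. The mollification of $\dv Y-g$ at scale $\eps$ is supported in a set of measure $O(\eps)$ and has size $o(\eps^{-1})$. So $\dv Y=g$ across $Z$, and integrating gives \eqref{eq:stat} for $u'$.

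\emph{Case 2: all the $U_i(x_0)$ are equal.} We work in a disc on which $|U_i-U_1(x_0)|\le\eps$, with $\eps$ to be chosen. Let $(\bar u,\bar p)$ be the mean of the $U_i$, and write
\[
U_i=(\bar u+v_i,\bar p+q_i),\qquad \sigma^2=\textstyle\sum_i(v_i^2+|q_i|^2).
\]
By Case 1, (i) and (ii) hold on $\{\sigma>0\}$, and there $|D\sigma|\le|Dq|+|q|$. Fix a cutoff function $\eta$ and put $E(\delta)=\int_{\{\sigma>\delta\}}|Dq|^2\eta^2$. Below, $C$ is independent of $\eps,\eta,\delta$, and $C'$ is independent of $\delta$.

Let $\xi$ have compact support in $\{\sigma>0\}$. Testing \eqref{eq:lin} with $(p^l_i-\bar p^l(x_0))\xi^2$ gives $\int|Dp|^2\xi^2\le C\eps^2\int|D\xi|^2$. The set $\{\sigma>\delta\}$ lies at distance at least $c\delta^{1/\alpha}$ from $\{\sigma=0\}$, so a Lipschitz cutoff $\xi$ yields the first of the bounds
\begin{equation}\label{eq:two}
E(\delta)\le C'\delta^{-2/\alpha},\qquad\int_{\{\sigma>\delta\}}\sigma^2|Dp|^2\eta^2\le C\eps^2E(\delta/2)+C'.
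\end{equation}
The second comes from the choice $\xi=(\sigma-\delta/2)_+\eta$.

Next test with $\psi_i=q^l_i\chi^2\eta^2$, where $\chi=\min\{1,(\sigma/\delta-1)_+\}$. As $\sum_i\psi_i=0$, we may replace $a_iDp_i^l$ in \eqref{eq:lin} by
\[
\bar aDq_i^l+(a_i-\bar a)Dp_i^l,\qquad\bar a=D^2F(\bar p).
\]
The second summand is at most $C\sigma|Dp|$, and $\sigma|D\chi|\le2|D\sigma|$. By \eqref{eq:two} its contribution is at most $C\eps E(\delta/2)+C'$. The first summand contributes at least $cE(2\delta)$, together with two terms in which $\chi^2\eta^2$ is differentiated. In these we use $\sum q_i^lDq_i^l=\sigma D\sigma-\sum v_iq_i$ and $\ip{\bar aD\sigma}{D\chi^2}\ge0$, and find that they are bounded below by $-\eps E(\delta)-C'$. Altogether
\[
E(2\delta)\le C\eps E(\delta/2)+C'.
\]
Choose $\eps$ with $C\eps\le\frac124^{-2/\alpha}$. Iterating and using the first bound in \eqref{eq:two}, we see that $E$ is bounded. The maps $(1-\delta/\sigma)_+(v_i,q_i)$ are therefore locally bounded in $W^{1,2}$, and so their uniform limit $\sum_i\cur{(v_i,q_i)}$ is in $W^{1,2}_{\rm loc}$.

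Finally $\dv\sum_iDF(D\bar u+q_i)=0$ by \eqref{eq:stat}. This is a uniformly elliptic equation for the single-valued function $\bar u$, with $W^{1,2}$ dependence on $x$. Difference quotients give $\bar u\in W^{2,2}_{\rm loc}$. Almost everywhere on $\{\sigma=0\}$ we have $Dp_i=D^2\bar u$, and there the last equation reads $\tr(a_iDp_i)=0$.
\end{proof}

\subsection{Calculus on the graph}
From now on $u$ is entire and $\Phi$-minimal, with graph $G$. Each sheet carries its upward unit normal $\nu$, and integrals over $G$ are summed over the sheets. We write $\nabla$ for the tangential gradient and set
\[
\phi=\ip\nu e>0,\quad w=-\log\phi,\quad A=\nabla\nu,\quad H=\tr A,\quad P=\tr(ASA),
\]
where $S=S(\nu)$ and $A$ is extended by $A\nu=0$. Then $A$ is symmetric, $\tr(SA)=0$, and $P$ is comparable to $|A|^2$. A subscript $S$ refers to the inner product $\ip{S\,\cdot}{\cdot}$, and $\calL=\dv_G(S\nabla\,\cdot)$.

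By a \emph{test function} we mean a piecewise $C^1$ function $\psi=h(X,\nu)$ with compact support in $X$. It only needs to be defined on the open upper hemisphere. Lemma~\ref{lem:reg}(i) and the divergence theorem in $\R^n$ give
\begin{equation}\label{eq:div}
\int_G\nabla\psi=\int_GH\psi\,\nu .
\end{equation}
Since $D^2F(p)=\phi S|_{\R^n}$ and $dx=\phi\,d\calH^n$, identity \eqref{eq:lin} says that $\dv_G(\phi^2S\nabla(\nu/\phi))=0$ weakly. The chain rule, applied to $|\nu/\phi|=1/\phi$, gives $\calL\phi=-P\phi$. It follows that
\begin{equation}\label{eq:jacobi}
\calL\nu=-P\nu,\qquad\calL w=P+|\nabla w|_S^2
\end{equation}
weakly. For a smooth function of $\nu$ we may thus compute $\calL$ by the usual chain rule.

\subsection{Area, stability and Sobolev inequalities}
\begin{lem}
With $C=C(n,Q,\Phi)$, and for all test functions $\psi$,
\begin{gather}
\calH^n(G\cap B_r(X))\le Cr^n,\label{eq:area}\\
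\int_G(P+|\nabla w|_S^2)\psi^2=-2\int_G\psi\ip{\nabla w}{\nabla\psi}_S,\qquad\text{hence}\quad\int_GP\psi^2\le\int_G|\nabla\psi|_S^2,\label{eq:stab}\\
\Big(\int_G|\psi|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}n}\le C\int_G|\nabla\psi|^2\qquad\text{if }n\ge3.\label{eq:sob}
\end{gather}
\end{lem}

\begin{proof}
We have $|DF|\le C$ and $\ip{DF(p)}p\ge c|p|-C$. Taking $X=0$, we get \eqref{eq:area} from \eqref{eq:stat} with $\zeta=\eta(x)\max\{-r,\min\{z,r\}\}$, where $\eta$ is a cutoff between $D_r$ and $D_{2r}$. Testing \eqref{eq:jacobi} with $\psi^2$ gives \eqref{eq:stab}.

Let $\psi\ge0$. By \eqref{eq:div}, for almost every $t$ the integral varifold $G\cap\{\psi>t\}$ has total first variation at most $\int_{\{\psi>t\}}|H|-\frac d{dt}\int_{\{\psi>t\}}|\nabla\psi|$. We apply Allard's isoperimetric inequality \cite[7.1]{All} and integrate in $t$ to obtain
\[
\|\psi\|_{n/(n-1)}\le C\int_G|\nabla\psi|+|H|\psi .
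\]
Now replace $\psi$ by $|\psi|^{2(n-1)/(n-2)}$, use H\"older's inequality, and bound $\int H^2\psi^2$ by \eqref{eq:stab}.
\end{proof}

If $A=0$ almost everywhere, then $\sum_ih(p_i)$ is constant for every smooth $h$, so $u$ is affine. For $n\le2$ this follows from \eqref{eq:area}, \eqref{eq:stab} and a logarithmic cutoff. \emph{We therefore assume $n\ge3$ from here on.}

We shall use De Giorgi's iteration in the following standard form.

\begin{lem}\label{lem:DG}
Let $m\ge0$ be non-decreasing in both variables on $[t_0,t_1]\times[R/2,R]$. Suppose that whenever $t'<t$ and $r'<r$,
\[
m(t',r')^{\frac{n-2}n}\le\frac{C_0}{(r-r')^2}\Big(\frac{t_1-t_0}{t-t'}\Big)^km(t,r).
\]
There is $c=c(n,k,C_0)>0$ such that $m(t_1,R)\le cR^n$ implies $m(t_0,R/2)=0$.
\end{lem}

\section{Blowdowns}\label{sec:blowdown}

Let $R_j\to\infty$ and $G_j=R_j^{-1}G$. Let $V_j$ be the image of the area measure of $G_j$ under $(X,\nu)$, a measure on $\R^{n+1}\times\Sp^n$. By \eqref{eq:area} a subsequence converges weakly, and we call its limit $V$ a \emph{blowdown}. It need not be a cone. Dilations of blowdowns are blowdowns, and so are their weak limits. We regard $\phi$ as a function on $\Sp^n$, and write $B_r$ also for $B_r\times\Sp^n$. By \eqref{eq:stab}, $\int_{G_j\cap B_r}|A|^2\le Cr^{n-2}$.

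\subsection{Splitting along the values of $\phi$}
We say that $V$ is \emph{discrete up to $s$} if there is a finite set $\calT$ such that $\phi\in\calT$ holds $V$-almost everywhere on $\{\phi\le s\}$.

\begin{lem}\label{lem:energy}
Let $V$ be discrete up to $s$. Then for all $r>0$, $t>s$ and $\eta\in C_c^1(\R^{n+1})$,
\begin{gather}
\lim_{\eps\to0}\limsup_j\int_{G_j\cap B_r\cap\{\phi<s+\eps\}}|\nabla\phi|=0,\label{eq:noflux}\\
\limsup_j\int_{G_j\cap\{s<\phi<t\}}|\nabla\phi|^2\eta^2\le C(t-s)^2\int_{\{s<\phi\le t\}}|D\eta|^2\,dV.\label{eq:band}
\end{gather}
\end{lem}

\begin{proof}
Let $a<b$, and test $\calL\phi\le0$ with $\min\{(b-\phi)_+,b-a\}\eta^2$. This gives
\begin{equation}\label{eq:flux}
\int_{G_j\cap\{a<\phi<b\}}|\nabla\phi|^2\eta^2\le C(b-a)\int_{G_j\cap\{\phi<b\}}|\nabla\phi||\eta||D\eta|.
\end{equation}
As $|\nabla\phi|\le|A|$, the part of $G_j\cap B_r$ where $\phi$ lies within $\eps$ of $\calT\cup\{s\}$ contributes $O(\sqrt\eps)$ to the integral in \eqref{eq:noflux}. The rest of the domain of integration lies in a compact $V$-null set. Its area tends to zero, and by Cauchy--Schwarz so does its contribution. This proves \eqref{eq:noflux}.

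Now take $(a,b)=(s,t)$ in \eqref{eq:flux}. On the right, discard $\{\phi<s+\eps\}$ by \eqref{eq:noflux} and apply Cauchy--Schwarz on $\{s+\eps\le\phi<t\}$. Letting $j\to\infty$ and then $\eps\to0$ gives \eqref{eq:band}.
\end{proof}

\begin{lem}\label{lem:density}
There is $c_0=c_0(n,Q,\Phi)>0$ with the following property. Let $V$ be discrete up to $s$, suppose that its restriction $V'$ to $\{\phi>s\}$ is non-zero, and let $s'\ge s$ be the essential infimum of $\phi$ with respect to $V'$. Then for every $t_1>s'$ and all large $R$,
\[
V'(B_R\cap\{\phi\le t_1\})\ge c_0R^n .
\]
\end{lem}

\begin{proof}
Note that $V$ is also discrete up to $s'$. Put $m(t,r)=V'(B_r\cap\{\phi\le t\})$, and let $s'<t'<t$ and $r'<r$. Let $\chi$ be the piecewise linear function that vanishes outside $(s,t)$ and equals one on $[s+\eps,t']$. Apply \eqref{eq:sob} on $G_j$ to $\chi(\phi)\eta$, where $\eta$ is a cutoff between $B_{r'}$ and $B_r$. We estimate the terms containing $\chi'$ by \eqref{eq:band}, once on $(s,s+\eps)$ and once on $(s',t)$. Letting $j\to\infty$ and $\eps\to0$, we find
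\[
m(t',r')^{\frac{n-2}n}\le\frac C{(r-r')^2}\Big(\frac{t-s'}{t-t'}\Big)^2m(t,r).
\]
Take $t_0=(s'+t_1)/2$. For large $R$ we have $m(t_0,R/2)>0$, so the claim follows from Lemma~\ref{lem:DG}.
\end{proof}

\begin{prop}\label{prop:blowdown}
There is a blowdown $V=\lim V_j$ such that
\begin{enumerate}
\item[(i)] $\phi$ takes finitely many values on $\spt V$;
\item[(ii)] $\int_{G_j\cap B_r}|\nabla\phi|+|A|^2\phi\to0$ for all $r$;
\item[(iii)] the restriction of $V$ to $\{\phi=0\}$ is invariant under vertical translations.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $V$ is discrete up to $s$ and $V(\overline B_r\cap\{\phi\le s\})\ge kc_0r^n$ for all $r$. With $k=0$ and $s=-1$ this holds for any blowdown. If $V$ vanishes on $\{\phi>s\}$, then (i) holds.

Otherwise define $V'$ and $s'$ as in Lemma~\ref{lem:density}. Blow down $V'$ and $V-V'$ along a common sequence, with limits $W'$ and $W''$. The measure $W''$ lives on finitely many level sets of $\phi$ in $\{\phi\le s\}$, and $W''(\overline B_r)\ge kc_0r^n$. The measure $W'$ lives on $\{\phi\ge s'\}$. By Lemma~\ref{lem:density} it gives mass at least $c_0r^n$ to $\overline B_r\cap\{\phi\le t\}$ for each $t>s'$, and hence also for $t=s'$. So the blowdown $W'+W''$ satisfies our assumption with $(k+1,s')$ in place of $(k,s)$. By \eqref{eq:area} the process stops, which proves (i).

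For (ii), use \eqref{eq:noflux} with $s=1$, and the identity $\int P\phi\,\eta=\int\ip{\nabla\phi}{\nabla\eta}_S$.

For (iii), pick $\delta>0$ such that $\phi$ takes no value in $(0,3\delta)$ on $\spt V$. Let $h\in C_c^1(\R^{n+1}\times\Sp^n)$ be supported in $\{\phi<2\delta\}$. Since $Ae=\nabla\phi$, the vertical component of \eqref{eq:div} is
\[
\int_{G_j}\partial_zh-\phi\ip{D_Xh}\nu+\ip{D_\nu h}{\nabla\phi}-H\phi h=0.
\]
By (ii) and the choice of $\delta$, the limit of this is $\int\partial_zh\,dV=0$.
\end{proof}

\subsection{Finiteness of the set of normals}
For the rest of the paper $V$ and $G_j$ are those of Proposition~\ref{prop:blowdown}. Let $K\subset\Sp^n$ be the closure of the set of normals that occur in $\spt V$.

\begin{prop}\label{prop:finite}
If $n=3$, or if $V$ vanishes on $\{\phi=0\}$, then $K$ is finite.
\end{prop}

\begin{proof}
For $h\in C^1_c(\R^{n+1}\times\Sp^n)$ let $J(h)=\int(D_Xh)^\top dV$, where $\top$ is the projection onto $\nu^\perp$. By \eqref{eq:div},
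\begin{equation}\label{eq:J}
|J(h)|\le C\sup(|h|+|D_\nu h|)\,\limsup_j\int_{G_j\cap\spt h}|A|.
\end{equation}
We claim that $J=0$. Let $\delta$ be as in the last proof. If $h$ is supported in $\{\phi>\delta\}$, then $J(h)=0$ by Proposition~\ref{prop:blowdown}(ii). It remains to treat $n=3$ and $h$ supported in $B_r\cap\{\phi<2\delta\}$.

By Proposition~\ref{prop:blowdown}(iii), $J(h)=J(h_L)$, where $h_L=L^{-1}\int_0^Lh(X-te,\nu)\,dt$. This function is supported in $D_r\times(-2L,2L)$ for large $L$, and $|h_L|+|D_\nu h_L|\le C/L$. By \eqref{eq:area} the area of $G_j$ in $D_\rho\times(-3L,3L)$ is at most $C\rho^2L$ for $\rho\le L$. In \eqref{eq:stab} take the product of a logarithmic cutoff between $D_r$ and $D_{\sqrt L}$ with a linear cutoff in $z/L$. This gives
\[
\int_{G_j\cap(D_r\times(-2L,2L))}|A|^2\le\frac{CL}{\log L}.
\]
Then \eqref{eq:J} and Cauchy--Schwarz yield $|J(h)|\le C(\log L)^{-1/2}$, and the claim follows.

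Consequently $\int\chi(\nu)\dv_{\nu^\perp}Y\,dV=0$ for all vector fields $Y\in C_c^1$ and all smooth $\chi$, and hence for all bounded Borel $\chi$. The $G_j$ have locally uniformly bounded first variation, so $V$ defines an integral varifold by Allard's compactness theorem \cite[6.4]{All}. For each Borel set $E=-E\subset\Sp^n$, the restriction of $V$ to $\{\nu\in E\}$ is therefore a stationary integral varifold. If it is non-zero, its density at infinity is at least one. By \eqref{eq:area} this can happen only for boundedly many disjoint sets $E$.
\end{proof}

\section{Gradient bounds and flatness}\label{sec:gradient}

\subsection{A maximum principle}
The next lemma transfers information from $V$ back to $G$.

\begin{lem}\label{lem:max}
Let $b$ be a continuous function on the Gauss image $\nu(G)$ that is bounded above, and let $t_0<t_1$. Suppose that the closure of $\{b>t_0\}$ is disjoint from $K$. Suppose also that for each $t\in[t_0,t_1]$ the function $f=(b-t)_+^4$ is the restriction of a $C^1$ function of $\nu$, and
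\begin{equation}\label{eq:cacc}
\int_G|\nabla f|^2\eta^2\le C_1\int_Gf^2|\nabla\eta|^2\qquad\text{for all }\eta\in C_c^1(\R^{n+1}).
\end{equation}
Then $b\le t_1$ on $G$.
\end{lem}

\begin{proof}
By \eqref{eq:sob}, \eqref{eq:cacc} and the upper bound on $b$, the function
\[
m(t,r)=\calH^n(G\cap B_r\cap\{b>-t\}),\qquad t\in[-t_1,-t_0],
\]
satisfies the inequality of Lemma~\ref{lem:DG} with $k=8$ and a constant independent of $R$. The hypothesis on $K$ gives $m(-t_0,R_j)=o(R_j^n)$. Thus $m(-t_1,R_j/2)=0$ for large $j$, and we conclude by continuity.
\end{proof}

\subsection{Graphs with bounded gradient}

\begin{prop}\label{prop:bounded}
If the gradient of $u$ is bounded and $K$ is finite, then $u$ is affine.
\end{prop}

\begin{proof}
Let $\Gamma\subset\R^n$ be the closure of the set of values of the $p_i$, and let $K'$ be the set of gradients corresponding to $K$. Put $\calM=Dp\,D^2F(p)\,Dp$. By Lemma~\ref{lem:reg}(i), $Dp$ never has rank one, and so neither does $\calM$. By compactness there is $\kappa>0$ such that $\ip{\calM\tau}\tau\le(1-\kappa)\tr\calM$ for all unit vectors $\tau$.

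Let $O\subset\R^n$ be a ball and $h\in C^0(\overline O)$. Suppose that on $O\cap\{h>0\}$ the function $h$ is smooth with $\tr(D^2h\,\calM)\ge0$. We claim that
\begin{equation}\label{eq:local}
h\le0\text{ on }(\Gamma\cap\partial O)\cup(K'\cap O)\quad\Longrightarrow\quad h\le0\text{ on }\Gamma\cap O.
\end{equation}
Indeed, let $b=h_+$ on $\Gamma\cap O$ and $b=0$ on the rest of $\Gamma$. For $t>0$ the function $(b-t)_+^4$ is a weak subsolution of the linearised equation \eqref{eq:lin}. As the gradient is bounded, it satisfies \eqref{eq:cacc}. So Lemma~\ref{lem:max} applies for all $0<t_0<t_1$.

Taking $h=1$ in \eqref{eq:local} shows that the isolated points of $\Gamma$ belong to $K'$. Suppose that the set $\Gamma'$ of its accumulation points is non-empty, and let $p_0\in\Gamma'$ have maximal norm. Then $\ip{p_0}{p-p_0}\le-\frac12|p-p_0|^2$ on $\Gamma'$. Choose $O=D_\rho(p_0)$ with $\overline O\cap K'\subset\{p_0\}$, and $\beta\in(0,1)$ with $(2-\beta)(1-\kappa)\le1$. The function
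\[
h(p)=\ip{p_0}{p-p_0}+\tfrac12\rho^{2-\beta}|p-p_0|^\beta
\]
has $\tr(D^2h\,\calM)\ge0$ away from $p_0$. It vanishes at $p_0$ and is non-positive on $\Gamma\cap\partial O$. By \eqref{eq:local}, $h\le0$ on $\Gamma\cap O$. But $h>0$ in a punctured neighbourhood of $p_0$, because $\beta<1$. This contradicts $p_0\in\Gamma'$. Hence $\Gamma$ is finite and $u$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
The support of $V$ lies in $\{|z|\le C|x|\}$. By Proposition~\ref{prop:blowdown}(iii), $V$ vanishes on $\{\phi=0\}$. So $K$ is finite, and $\phi>2\delta$ on $K$ for some $\delta>0$. Since $\calL(-\phi)\ge0$, Lemma~\ref{lem:max} applies with $b=-\phi$, $t_0=-2\delta$ and $t_1=-\delta$. Thus $\phi\ge\delta$ on $G$, and we conclude by Proposition~\ref{prop:bounded}.
\end{proof}

\subsection{A barrier at horizontal normals}
Now let $n=3$. The barrier depends on an algebraic inequality, in which the value of the constant $\frac12$ matters.

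\begin{lem}\label{lem:algebra}
Let $M$ be a trace-free symmetric endomorphism of $\R^3$, let $\tau$ be a unit vector, and suppose that $d=2|M\tau|^2-|M|^2$ is positive. Then for all $\zeta\in\R^3$,
\[
d\,|\ip\tau\zeta|\le\tfrac12|M\tau||M\zeta|,\qquad d\,|\zeta|\le2|M\tau||M\zeta|.
\]
\end{lem}

\begin{proof}
Let $-\mu_1,-\mu_2$ be the eigenvalues of the quadratic form $M$ restricted to $\tau^\perp$. Then $\ip{M\tau}\tau=\mu_1+\mu_2$, and expanding the norms gives $d=2\mu_1\mu_2$. After changing the sign of $M$ we may assume $0<\mu_1\le\mu_2$. Let $\zeta=s\tau+\zeta'$ be a unit vector, with $\zeta'\perp\tau$. Then
\[
|M\zeta|\ge\ip{M\zeta}{s\tau-\zeta'}=s^2(\mu_1+\mu_2)-\ip{M\zeta'}{\zeta'}\ge s^2\mu_2+\mu_1 .
\]
So $|M\zeta|\ge\max\{\mu_1,2|s|\sqrt{\mu_1\mu_2}\}$, while $|M\tau|\ge\mu_1+\mu_2\ge\max\{\mu_2,2\sqrt{\mu_1\mu_2}\}$. Both inequalities follow.
\end{proof}

\begin{lem}\label{lem:barrier}
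Let $\nu_0\in\Sp^3$ be horizontal, and put $S_0=S(\nu_0)$ and $g(\nu)=\ip{S_0\nu}\nu^{1/2}$. For large $\Lambda$ the function $b_0=\log g+\Lambda g$ satisfies
\begin{equation}\label{eq:barrier}
\calL b_0\ge-\tfrac12|\nabla b_0|_S|\nabla w|_S
\end{equation}
wherever $\nu$ is close enough to $\nu_0$.
\end{lem}

\begin{proof}
Near $\nu_0$ the function $g$ is comparable to $|\nu-\nu_0|$, and $S=S_0+O(g)$. Negative powers of $S$ are taken on $\nu^\perp$ and extended by zero. Define
\[
M=S^{1/2}AS^{1/2},\qquad\xi=g^{-1}S^{-1/2}S_0\nu,\qquad\zeta=S^{-1/2}e .
\]
Then $M$ is trace-free on $\nu^\perp$, and $|\nabla g|_S=|M\xi|$, $|\nabla\phi|_S=|M\zeta|$. We have $S^{-1}S_0\nu=\nu-\ip\nu{\nu_0}\nu_0+O(g^2)$ and $\nu_0\perp e$. Hence
\[
|\xi|=1+O(g),\qquad\ip\xi\zeta=\phi/g+O(g),\qquad|\zeta|\ge c>0 .
\]
By \eqref{eq:jacobi}, $\frac12\calL g^2=\tr(S_0ASA)-Pg^2=(1+O(g))|M|^2$. Let $\tau=\xi/|\xi|$ and $d=2|M\tau|^2-|M|^2$. Using $|M\tau|^2\le\frac23|M|^2$, we find for small $g$ that
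\[
\calL\log g\ge-\frac d{g^2}-\frac{C|M|^2}g,\qquad\calL g\ge\frac{|M|^2}{4g}.
\]
If $d>0$, then Lemma~\ref{lem:algebra} gives
\[
d\,\phi/g\le d\,|\ip\xi\zeta|+Cg\,d\,|\zeta|\le(\tfrac12+Cg)|M\xi||M\zeta| .
\]
Dividing by $g\phi$, we obtain $d/g^2\le(\frac12+Cg)|\nabla\log g|_S|\nabla w|_S$. This is trivially true if $d\le0$. As $|\nabla b_0|_S=(1+\Lambda g)|\nabla\log g|_S$, inequality \eqref{eq:barrier} holds once $\Lambda\ge4C$.
\end{proof}

\subsection{The Bernstein theorem for elliptic integrands}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:finite} the set $K$ is finite. By Proposition~\ref{prop:bounded} it suffices to bound $\phi$ from below.

Let $K_0=K\cap\{\phi=0\}$. Choose a smooth function $b\le0$ on $\Sp^3\setminus K_0$ that agrees near each $\nu_0\in K_0$ with the barrier of Lemma~\ref{lem:barrier}. For a large constant $C_2$, it satisfies \eqref{eq:barrier} where $b<-C_2$, and $\calL b\ge-C_2P$ elsewhere. Fix $N>0$ with $N\sqrt\phi\ge4$ on $K\setminus K_0$. For $0<a\le1/(4C_2)$ put
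\[
\ell=ab-N\sqrt\phi\le0 .
\]
The closure of $\{\ell>-3\}$ is disjoint from $K$. By \eqref{eq:jacobi},
\[
\calL(-\sqrt\phi)=\tfrac12\sqrt\phi\,P+\tfrac12|\nabla\sqrt\phi|_S|\nabla w|_S .
\]
Where $b<-C_2$, the triangle inequality therefore gives $\calL\ell\ge-\frac12|\nabla\ell|_S|\nabla w|_S$. Elsewhere $\calL\ell\ge(\frac N2\sqrt\phi-aC_2)P\ge-\frac14P$, and the middle expression can be negative only if $\ell\ge-3aC_2\ge-1$. Thus everywhere
\[
\calL\ell\ge-\tfrac12|\nabla\ell|_S|\nabla w|_S-\tfrac14P\,\mathbf 1_{\{\ell\ge-1\}} .
\]
Let $t\in[-3,-2]$ and $f=(\ell-t)_+^4$. Since $\ell-t\ge1$ on $\{\ell\ge-1\}$, we obtain
\begin{equation}\label{eq:fLf}
f\calL f\ge\tfrac34|\nabla f|_S^2-\tfrac12f|\nabla f|_S|\nabla w|_S-Pf^2 .
\end{equation}

Let $I_1,I_2,I_3$ be the $L^2$-norms of $\eta|\nabla f|_S$, $\eta f|\nabla w|_S$ and $f|\nabla\eta|_S$. We integrate \eqref{eq:fLf} against $\eta^2$, and also use the identity in \eqref{eq:stab} with $\psi=f\eta$. This yields
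\[
\tfrac74I_1^2\le\tfrac12I_1I_2+2I_1I_3+\int_GPf^2\eta^2,\qquad\int_GPf^2\eta^2+I_2^2\le2I_2(I_1+I_3).
\]
Adding the two,
\[
\tfrac74I_1^2-\tfrac52I_1I_2+I_2^2\le2(I_1+I_2)I_3 .
\]
The quadratic form on the left is positive definite, because $25/4<7$. Hence $I_1\le CI_3$, which is \eqref{eq:cacc}. By Lemma~\ref{lem:max}, $\ell\le-2$ on $G$. At each point of $G$ the value of $b$ is finite, so letting $a\to0$ gives $N\sqrt\phi\ge2$.
\end{proof}

\section{Two-valued minimal graphs up to dimension eight}\label{sec:eight}

In this section $\Phi$ is the area integrand and $u$ is as in Theorem~\ref{thm:2}, with $3\le n\le7$. Thus $\calL=\Delta$, $H=0$ and $P=|A|^2$.

\subsection{Curvature near the branch set}
Write $u_a=\frac12(u_1+u_2)$ and $v=\pm\frac12(u_1-u_2)$. Let $\calK$ be the set where $v$ and $Dv$ both vanish, and let $\calB\subset\calK$ be the branch set. Away from $\calB$, the graph is locally a union of two smooth minimal graphs. Let $h_y(r)$ be the mean of $|v|^2$ over $D_r(y)$.

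We use the following results. They hold near any branch point, once the graph has been rotated and rescaled so that its $C^{1,\alpha}$-norm is small.

\begin{enumerate}
\item[(a)] (Simon--Wickramasekera \cite[\S\S7--8]{SW16}.) We have $u_a\in C^{1,1}$ and $v\in C^{1,1/2}\cap W^{2,2}$. Away from $\calK$, the function $v$ solves $\dv(aDv)=0$, where $a=\int_{-1}^1D^2F(Du_a+tDv)\,dt$ is Lipschitz. There is an upper semicontinuous frequency $\calN:\calK\to[3/2,\infty)$ such that, as $r\to0$,
\[
h_y(r)=r^{2\calN(y)+o(1)},\qquad h_y(r)\le Cr^{2\min\{\calN(y),2\}},
\]
with $C$ locally uniform in $y$.
\item[(b)] (Krummel--Wickramasekera \cite[Thms.~A$'$ and C]{KW}.) The set $\calB$ has $\sigma$-finite $\calH^{n-2}$-measure, and it has positive $\calH^{n-2}$-measure in every neighbourhood of each of its points. For $\calH^{n-2}$-almost every $y\in\calB$ there is an integer $k\ge3$ such that $r^{-k}h_y(r)$ has a finite positive limit.
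\end{enumerate}

The estimates in (a) are the integrated form of the almost monotonicity of the frequency function. In linear coordinates with $y=0$ and $a(y)=I$, put
\[
\mathsf H(r)=r^{1-n}\int_{\partial D_r}\frac{\ip{ax}x}{r^2}|v|^2,\qquad\mathsf N(r)=\frac{r^{2-n}}{\mathsf H(r)}\int_{D_r}\ip{aDv}{Dv}.
\]
Then $(\log\mathsf H)'=2\mathsf N/r+O(1)$, the function $\exp(Cr)\mathsf N(r)$ is non-decreasing, and $\calN(y)=\mathsf N(0+)$.

\begin{lem}\label{lem:bounded}
Under hypothesis \eqref{eq:star}, $|A|$ is locally bounded on $G$.
\end{lem}

\begin{proof}
Both hypothesis and conclusion are invariant under rotations and dilations, so we may use (a) and (b). Suppose that $\calN(y)<2$ for some $y\in\calK$. Then $y\in\calB$, since otherwise $v$ would be smooth and vanish to second order at $y$. By upper semicontinuity $\calN<2$ near $y$. So by (b) there is a branch point with $k=3$. At that point, however, \eqref{eq:star} gives $|v|=o(r^{3/2})$, which is a contradiction.

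Thus $h_y(r)\le Cr^4$, locally uniformly in $y\in\calK$. Let $x\notin\calK$ and $d=\dist(x,\calK)$. On $D_d(x)$ the two sheets are smooth solutions with bounded gradient. Hence $a$ satisfies scale-invariant bounds of all orders on $D_{d/2}(x)$. The mean of $|v|^2$ on that disc is at most $Cd^4$, so interior estimates give $|D^2v(x)|\le C$. As $u_a\in C^{1,1}$, the lemma follows.
\end{proof}

Away from the branch set we have Simons' identity and the refined Kato inequality \cite{Simons,SSY},
\begin{equation}\label{eq:simons}
\tfrac12\Delta|A|^2=|\nabla A|^2-|A|^4,\qquad|\nabla A|^2\ge(1+\tfrac2n)\big|\nabla|A|\big|^2 .
\end{equation}
By (b) the branch set has zero $2$-capacity. Testing \eqref{eq:simons} with the squares of capacity cutoffs and using Lemma~\ref{lem:bounded}, we find that $\nabla A\in L^2_{\rm loc}(G)$. The same cutoffs allow us to integrate by parts, and to use \eqref{eq:stab} and \eqref{eq:sob}, with any bounded quantities that have square-integrable derivatives.

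We now integrate \eqref{eq:simons} against $\eta^2$ and add the stability inequality for $\psi=|A|\eta$. As in \cite{SSY}, the result is
\begin{equation}\label{eq:ssy}
\int_{G_j}\big(|\nabla A|^2-\big|\nabla|A|\big|^2\big)\eta^2\le\int_{G_j}|A|^2|\nabla\eta|^2 .
\end{equation}
By the Kato inequality and stability, it follows that
\begin{equation}\label{eq:L4}
\int_{G_j\cap B_r}|\nabla A|^2+|A|^4\le C(r).
\end{equation}

\subsection{The curvature vanishes in the blowdown}
We carry out Simons' argument along the sequence $G_j$. This avoids any regularity theory for the limit.

\begin{prop}\label{prop:vanish}
Along a subsequence, $\int_{G_j\cap B_1}|A|^2\to0$.
\end{prop}

\begin{proof}
Pass to a subsequence along which the measures $|A|^2\,d\calH^n$ on $G_j$ converge to a measure $\mu$ on $\R^{n+1}$. All norms below are taken over bounded subsets of $G_j$.

\emph{Step 1: error terms.} Let $\omega=\ip X\nu$. By \eqref{eq:area} and the monotonicity formula, $\int_{G\setminus B_1}\omega^2|X|^{-n-2}$ is finite. So $\omega\to0$ in $L^2$ on $G_j$, and hence in $L^4$. We have $\Delta\omega=-|A|^2\omega$, so \eqref{eq:L4} gives $AX=\nabla\omega\to0$ in $L^2$. Similarly $Ae=\nabla\phi\to0$ in $L^2$, by \eqref{eq:L4} and Proposition~\ref{prop:blowdown}(ii). Let $Y=(x,0)=X-ze$. With H\"older's inequality we conclude that
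\begin{equation}\label{eq:errors}
\int|Ae|^2+|AY|^2+(|A|^2+|A|^3)(\phi+|\ip Y\nu|)\longrightarrow0 .
\end{equation}

\emph{Step 2: the form of $\mu$.} By the Codazzi equations, any ambient vector field $W$ satisfies
\[
\dv_G(A^2W)=\tfrac12\ip W{\nabla|A|^2}+\tr(A^2DW)-\ip W\nu\tr A^3 .
\]
Take $W=e$, and then $W=Y$, for which $DY=I-e\otimes e$. By \eqref{eq:errors}, for all $\psi\in C_c^1(\R^{n+1})$,
\begin{equation}\label{eq:homog}
\int_{G_j}\psi\ip e{\nabla|A|^2}\to0,\qquad\int_{G_j}\psi\ip Y{\nabla|A|^2}\to-2\int\psi\,d\mu .
\end{equation}
Integrating by parts and using $\dv_GY=n-1+\phi^2$, we obtain
\[
\int\partial_z\psi\,d\mu=0,\qquad\int\ip x{D_x\psi}+(n-3)\psi\,d\mu=0 .
\]
Let $r=|x|$. On $\{r>0\}$ the image of $\mu$ under $(r,z)$ is therefore $\theta\,r^{n-4}\,dr\,dz$ for some constant $\theta\ge0$. By \eqref{eq:area}, \eqref{eq:L4} and Cauchy--Schwarz, $\mu$ gives no mass to the axis $\{r=0\}$. It remains to show that $\theta=0$.

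\emph{Step 3: Hardy's inequality.} Define two tangential $3$-tensors by
\[
T=\nabla A-\frac{\nabla|A|}{|A|}\otimes A,\qquad\Theta_{kij}=-\frac{Y_iA_{kj}+Y_jA_{ki}}{r^2},
\]
with $T=0$ where $A=0$. Almost everywhere $|T|^2=|\nabla A|^2-|\nabla|A||^2$. By the Codazzi equations,
\[
\ip T\Theta\ge-\frac{\ip Y{\nabla|A|^2}}{r^2}-\frac{2|\nabla A||AY|}{r^2},\qquad|\Theta|^2\le\frac{2|A|^2}{r^2}+\frac{2|AY|^2}{r^4}.
\]
Let $\eta$ have compact support in $\{r>0\}$. Insert $|T|^2\ge2\ip T\Theta-|\Theta|^2$ into \eqref{eq:ssy}, and pass to the limit using \eqref{eq:L4}, \eqref{eq:errors} and \eqref{eq:homog}. This gives
\[
2\int r^{-2}\eta^2\,d\mu\le\int|D\eta|^2\,d\mu .
\]
Taking $\eta=\eta_1(r)\eta_2(z/L)$ and letting $L\to\infty$, we find
\[
2\theta\int_0^\infty\eta_1^2\,r^{n-6}\,dr\le\theta\int_0^\infty(\eta_1')^2\,r^{n-4}\,dr\qquad\text{for all }\eta_1\in C_c^1(0,\infty).
\]
The sharp constant in this Hardy inequality is $(n-5)^2/4$, which is less than $2$ for $3\le n\le7$. Hence $\theta=0$.
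\end{proof}

\subsection{Conclusion}
The last step is the iteration of \cite[\S3]{HLW}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $s=(n-2)/n$. By \eqref{eq:simons}, $\Delta|A|^s\ge-s|A|^{2+s}$ where $A\ne0$. For $k\in[1,2]$ put $f=(|A|^s-k)_+$ on $G_j$. Then
\[
\int|\nabla(f\eta)|^2\le\int f^2|\nabla\eta|^2+s\int|A|^2f(f+k)\eta^2 .
\]
Fix $s'\in(s,1)$. We have $sf(f+k)\le s'f^2$ where $f$ is large, and $|A|$ is bounded where it is not. Hence
\[
s|A|^2f(f+k)\le s'|A|^2f^2+C\,\mathbf 1_{\{f>0\}} .
\]
We absorb the term $s'|A|^2f^2$ by stability and apply \eqref{eq:sob}, to get
\[
\|f\eta\|_{2n/(n-2)}^2\le C\int_{\{f>0\}}f^2|\nabla\eta|^2+\eta^2 .
\]
Let $k_i=2-2^{-i}$, $r_i=\frac12+2^{-i-1}$ and $y_i=\int_{G_j\cap B_{r_i}}(|A|^s-k_i)_+^2$. The inequalities of H\"older and Chebyshev give $y_{i+1}\le C^{i+1}y_i^{1+2/n}$. Moreover $y_0\le\int_{G_j\cap B_1}|A|^2$, which tends to zero by Proposition~\ref{prop:vanish}. So for large $j$ we have $y_i\to0$, that is, $|A|^s\le2$ on $G_j\cap B_{1/2}$.

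After scaling back, $|A|\le C/R_j$ on $G\cap B_{R_j/2}$. Letting $j\to\infty$ shows that $A=0$, and so $u$ is affine.
\end{proof}

\end{document}
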